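# Exact Thresholds and the Slow Limit of Finite Wavelength Instabilities in the Distributed Slow-Hopf Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This letter treats the complex Ginzburg-Landau equation (CGLE) coupled to a slow real mode without expanding in the distance $\epsilon$ from the Hopf point. We solve the stability problem in closed form for uniform oscillations and for transverse perturbations of every plane wave. The solution reveals an oscillatory instability, and stable waves in two dimensions where the uniform oscillation is unstable. For a sufficiently slow mode, we classify plane waves of all wave numbers against perturbations in all directions. The stable band disappears, shrinks as $\epsilon^{-1/2}$, or ends in a finite-wavelength instability, according to explicit inequalities. In the same limit we construct spiral waves from nondegenerate CGLE spirals. Under explicit conditions, their convective and absolute instability boundaries approach an affine image of those of the CGLE.

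PACS numbers: 47.20.Ky, 82.40.Ck

---

Near a supercritical Hopf bifurcation, the modulations of an oscillating medium obey the complex Ginzburg-Landau equation (CGLE) [1]. Realistic reaction mechanisms, however, often contain a real mode that relaxes no faster than these modulations. For this situation Ipsen, Hynne, and Sørensen [2] derived the distributed slow-Hopf equation (DSHE), which reproduces a four-species model of the Belousov-Zhabotinsky (BZ) reaction.

Ipsen and Sørensen [3] discovered that the slow mode destabilizes plane waves at finite wavelength. Their analytic results concern longitudinal perturbations, to first order in $\epsilon$ and fourth order in the perturbation wave number. They computed the finite-wavelength and absolute instability boundaries numerically for a few values of $\epsilon$. Related instabilities have been analyzed for waves that advect a real field [4] and for the nonlocal CGLE [5]. Necessary and sufficient stability conditions are also known in a singular limit of the CGLE coupled to conserved modes [6]. For the DSHE, we know of no exact finite-wavelength threshold and no theory of the regime where $\epsilon$ greatly exceeds the relaxation rate of the slow mode. We provide both.

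The DSHE reads

$$
\begin{aligned}
\dot w&=w+(1+i\gamma)wz-(1+i\alpha_s)|w|^2w+(1+i\beta)\nabla^2w,\\
\epsilon\dot z&=\lambda_0z+\kappa|w|^2+\epsilon\delta\nabla^2z .
\end{aligned}\tag{1}
$$

Put $\tau=\epsilon/|\lambda_0|$, $g=\kappa/\lambda_0$, and $n=1+g$. We assume $\lambda_0<0$ and $\epsilon,\delta,n>0$. The BZ values in [3] are $\lambda_0=-3.07\times10^{-4}$, $g\approx1.01$, $\gamma=-1.56$, and $\delta=0.67$.

Two CGLEs are contained in Eq. (1). Setting $z=-g|w|^2$ gives the *adiabatic* CGLE, with nonlinear coefficient $\alpha=(\alpha_s+g\gamma)/n$. Holding $z$ constant gives the *frozen* CGLE, with coefficient $\alpha_s$. We abbreviate

$$
\begin{gathered}
b=1+\beta^2,\quad D=1+\alpha\beta,\quad D_s=1+\alpha_s\beta,\quad G=g(1+\beta\gamma)=nD-D_s,\\
c=\beta-\alpha,\qquad c_s=\beta-\alpha_s,\qquad S=c(c_s-c).
\end{gathered}\tag{2}
$$

For $c_s\ne0$ we also use $\nu=c/c_s$ and $\chi=(\beta-\gamma)/c_s$, which satisfy $1+g\chi=n\nu$. The Benjamin-Feir-Newell (BFN) line is $D=0$. The number $\nu$ is the ratio of the adiabatic and frozen group velocities. Thus $S>0$, or $0<\nu<1$, is the analogue of Whitham's subcharacteristic condition [7].

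The plane waves of Eq. (1) are $w=Ae^{i(\mathbf Q\cdot\mathbf x-\omega t)}$, $z=-gA^2$, with $A^2=(1-Q^2)/n$ and $\omega=\beta Q^2+\alpha(1-Q^2)$. We multiply $w$ by $1+w_1+iw_2$, add $2A^2z_1$ to $z$, and consider Fourier modes $\exp(2A^2\sigma t+i\mathbf k\cdot\mathbf x)$ of the real fields $w_1,w_2,z_1$. Define

$$
K=\frac{|\mathbf k|^2}{2A^2},\quad p=\frac{\mathbf Q\cdot\mathbf k}{A^2},\quad q=\frac{2Q^2}{A^2},\quad \eta=\frac1{2A^2\tau}=\frac{q+2n}{4\tau}.\tag{3}
$$

Then $p^2=uK$, where $u=q$ in one dimension and $0\le u\le q$ in higher dimensions. With $s=\sigma+K+i\beta p$ and $m=\beta K-ip$, the linearization is

$$
\begin{pmatrix}s+1&-m&-1\\ m+\alpha_s&s&-\gamma\\ \eta g&0&\sigma+\delta K+\eta\end{pmatrix}
\begin{pmatrix}w_1\\w_2\\z_1\end{pmatrix}=0 .
$$

Its determinant is

$$
P=(\sigma+\delta K+\eta)F+\eta gN,\tag{4}
$$

where, with $v=1+2K$,

$$
\begin{aligned}
F&=s^2+m^2+s+\alpha_sm=\sigma^2+(v+2i\beta p)\sigma+K(bK+D_s)+ic_sp-bp^2,\\
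N&=s+\gamma m=\sigma+(1+\beta\gamma)K+i(\beta-\gamma)p .
\end{aligned}\tag{5}
$$

Here $F=0$ is the dispersion relation of the frozen CGLE.

At $\mathbf k=0$ we have $P=\sigma[\sigma^2+(1+\eta)\sigma+n\eta]$, so only one root is neutral. Expanding it gives $\sigma=-icp-E(u)K+O(K^{3/2})$, with

$$
E(u)=D-\frac un\Bigl(1+\alpha^2-\frac S\eta\Bigr),\qquad
E(q)=D-\frac{2(1+\alpha^2)Q^2}{1-Q^2}+\frac{4S\tau Q^2}{n}.\tag{6}
$$

The Eckhaus criterion obtained to first order in [3] is therefore exact. (Its last term is printed there with the opposite sign. The sign in Eq. (6) reproduces the threshold that [3] quotes on the BFN line.) We call a wave *stable* if $\operatorname{Re}\sigma<0$ for all $\mathbf k\neq0$ and $E(u)>0$ for all admissible $u$. We call it *unstable* if some root has $\operatorname{Re}\sigma>0$.

Two bounds hold uniformly in $\eta\geq0$. For $\operatorname{Re}\sigma\ge0$,

$$
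\frac{P}{\sigma+\delta K+\eta}=s_+s_-+O(|s_+|+|s_-|),\qquad s_\pm=s\pm im=\sigma+(1\pm i\beta)(K\pm p).
$$

If $u$ is bounded and $K$ is large, then $|s_\pm|\ge K/2$, so all modes decay. If $q$ is large, take $\mathbf k=\mathbf Q$, so that $p=2K=q/2$. Rouché's theorem then gives a root in the disk $|\sigma-(1-i\beta)K|<K/2$. Hence all waves with $q>q_{\max}$ are unstable, where $q_{\max}$ does not depend on $\tau$.

The remaining modes are controlled by one polynomial. In terms of the roots $\sigma_j$ of $P$, put

$$
K\Delta=-\frac18\prod_{i,j}(\sigma_i+\bar\sigma_j)=\prod_i(-\operatorname{Re}\sigma_i)\prod_{i<j}|\sigma_i+\bar\sigma_j|^2 .\tag{7}
$$

This resultant is a polynomial in $(K,p,\eta)$, is even in $p$, and vanishes at $K=p=0$. So $\Delta$ is a polynomial in $(K,u,\eta)$, and at $K=0$ it is a positive multiple of $E(u)$. As $K$ decreases from large values, no root can reach the imaginary axis while $\Delta>0$. Consequently, *a wave is stable if and only if $\Delta>0$ for all $K\ge0$ and all admissible $u$*. It is unstable if $\Delta<0$ somewhere.

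We first solve this problem for $p=0$, which covers the uniform oscillation and the transverse perturbations of every wave. Then $P=\sigma^3+a_2\sigma^2+a_1\sigma+a_0$ is real, with $a_2=v+\delta K+\eta>0$. The Routh-Hurwitz conditions are $a_0>0$ and $H=a_1a_2-a_0>0$. With $M=\beta^2+(1+\delta)^2$, Eq. (4) gives

$$
\begin{aligned}
a_0/K&=\delta bK^2+(\delta D_s+b\eta)K+nD\eta,\\
H&=vK(MK+D_s+\delta)+\eta^2(2K+n)\\
&\quad+\eta\bigl\{4(1+\delta)K^2+[(2+\delta)(n+1)-G]K+n\bigr\}.
\end{aligned}\tag{8}
$$

**(I)** *For every $\epsilon>0$, the uniform oscillation is stable, and a wave with $Q\ne0$ is transversely stable, if and only if the following three conditions hold.*

*(i) $D>0$.*

*(ii) Either $D_s\ge0$, or*

$$
\epsilon<\epsilon_c(Q)=\frac{nb\,|\lambda_0|}{2\delta(1-Q^2)\bigl(\sqrt G-\sqrt{nD}\bigr)^2}.\tag{9}
$$

*(iii) The cubic $H(K)$ has either no negative coefficient or a negative discriminant.*

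*At $\epsilon=\epsilon_c$ a real root vanishes at $K_c=\sqrt{nD}\,(\sqrt G-\sqrt{nD})/b$. Condition (iii) follows from the other two whenever*

$$
G\le\min\{2+\delta(n+1),\ \delta(1+\sqrt n)^2\}.\tag{10}
$$

Indeed, the quadratic $a_0/K$ is positive on $K\ge0$ exactly when $D>0$ and $\delta D_s+b\eta>-2\sqrt{\delta bnD\eta}$. The second inequality is $(\sqrt{b\eta/\delta}+\sqrt{nD})^2>G$, which is (ii). At equality the double zero is $K_c$.

The leading and constant coefficients of $H$ are positive. So $H$ has a negative zero, and its other two zeros have a positive product. Positivity on $K\geq0$ means that these two are nonreal or negative, which is (iii).

Finally, the first bound in Eq. (10) gives $H>v[MK^2+(D_s+\delta)K+n\eta]$. This suffices if $D_s+\delta\ge0$. Otherwise put $t=\sqrt G-\sqrt{nD}$, so that $0<t\le\sqrt{b\eta/\delta}$. The second bound yields

$$
-(D_s+\delta)=2t\sqrt G-t^2-\delta\le2t(\sqrt G-\sqrt\delta)\le2\sqrt{nb\eta}\le2\sqrt{nM\eta}.
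$$

Hence $H>0$, including at $\epsilon=\epsilon_c$. This proves (I).

For the BZ values, Eq. (10) holds for all $\beta\ge-1.8$. At $\beta=-1$, Eq. (9) tends to $\epsilon_c(0)\approx3.6\times10^{-4}$ on the BFN line. At $\epsilon=10^{-3}$ it places the instability of the uniform oscillation at $\alpha\approx0.79$. Since $E(0)=D$, the stable band found in [3] beyond the BFN line exists only in one dimension.

Failure of (iii) produces a different, oscillatory instability. Take $\alpha_s=0$, $\beta=4$, $\gamma=10$, and $g=\delta=\eta=1$. At $K=1/4$ all $a_j$ are positive and $H=-3/8$, so a complex pair grows. Here $D$ and $D_s$ are positive, and (I) shows that the uniform oscillation is stable for both small and large $\epsilon$. Neither limiting CGLE has this instability.

For the CGLE, the stable waves are the same in one and two dimensions [8]. For the DSHE the transverse threshold can be the true boundary. Let $\beta\ne0$ and $\delta<b$, and let $G>0$ satisfy Eq. (10). Vary $\alpha_s$ so that $D\downarrow0$. Then $K_c\to0$, the critical $\eta$ tends to $\delta G/b$, and $S\to bG/\beta^2$. Regarding $K$ and $p$ as independent, we find from Eq. (6) that the simple root near zero obeys

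$$
\operatorname{Re}\sigma(K,p)-\sigma(K,0)=-p^2\Bigl[\frac{b\,(b-\delta)}{n\beta^2\delta}+o(1)\Bigr]\le0
$$

in a fixed neighborhood of this limit. Fix $D>0$ so small that $K_c$ lies in that neighborhood. By compactness, all other modes remain damped for small $Q$ and $\epsilon$ near $\epsilon_c(0)$. In two or more dimensions, such a wave is therefore stable exactly when $\epsilon<\epsilon_c(Q)$. Just above $\epsilon_c(0)$, the stable small wave vectors form an annulus with inner radius $\sqrt{1-\epsilon_c(0)/\epsilon}$. *The uniform oscillation is then unstable while traveling waves are stable in every direction.*

We now turn to arbitrary $\mathbf Q$ and $\mathbf k$, and let $\tau$ be large with the other coefficients fixed. In the variable $\sigma+i\beta p$, the quadratic $F$ has linear coefficient $v$ and constant term $f=K(bK+D_s)-p^2-ip(\alpha_s+2\beta K)$. Its roots are damped exactly when $v^2\operatorname{Re}f>(\operatorname{Im}f)^2$, that is,

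$$
u<\Phi(K)=\frac{bK+D_s}{1+(\alpha_s+2\beta K)^2/v^2}.\tag{11}
$$

One root grows if $u>\Phi(K)$. This is the classical CGLE criterion [1], and the frozen band edge is $q_f=\min_{K\ge0}\Phi$.

If $\alpha_s\beta\le0<D_s$, the denominator in Eq. (11) is at most $(1+\alpha_s^2)(1+\beta^2K/2)$, because $v^2\ge8K$. Since $D_s\le1$, the minimum is then attained only at $K=0$, with $q_f=D_s/(1+\alpha_s^2)$ and

$$
\Phi'(0)=\frac{b(1+\alpha_s^2)-4\alpha_sc_sD_s}{(1+\alpha_s^2)^2}>0 .
$$

**(II)** *In every dimension, the following hold for all sufficiently large $\tau$.*

*(a) If $D_s<0$ or $D<0$, all plane waves are unstable.*

*(b) If $D_s,D>0$ and $S<0$, a wave is stable if and only if $E(q)>0$. The band has no finite-wavelength boundary, and its edge satisfies $Q^2\sim nD/(4|S|\tau)$.*

*(c) If $D_s>0$ and $S>0$, then for any fixed $\theta>0$, waves with $q\le q_f-\theta$ are stable and waves with $q\ge q_f+\theta$ are unstable. Stability is lost at finite wavelength, with $E>0$. If also $\alpha_s\beta\le0$, there is a single threshold $q_c$. With $B=n(1-\nu)/(1+\alpha_s^2)$, it and the critical wave number satisfy*

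$$
q_c=q_f+\sqrt{\frac{B\,\Phi'(0)(q_f+2n)}{\tau}}+O(\tau^{-1}),\qquad
|\mathbf k_c|^4\sim\frac{4B}{\Phi'(0)(q_f+2n)\,\tau}.\tag{12}
$$

We need only consider $q\le q_{\max}$, where $\eta=O(1/\tau)$. At $\eta=0$ the roots of $P$ are $-\delta K$ and those of $F$. Choose $K>0$ with $\Phi(K)<q_f+\theta$. By compactness, all waves with $q\ge q_f+\theta$ are unstable for small $\eta$. This covers $D_s<0$, where $q_f<0$.

If $S>0$, then $\alpha$ lies strictly between $\beta$ and $\alpha_s$, so $D$ is a strict convex combination of $b$ and $D_s$. Thus $D<0\le D_s$ forces $S\le0$ and $E(q)<0$. This proves (a), and shows that $D>0$ in case (c).

For any fixed $K_1>0$, compactness also shows that the modes with $K\ge K_1$ decay for small $\eta$, provided $u$ stays a fixed distance below $\min_{K\ge K_1}\Phi$. It remains to treat small $\rho=K+\eta$. Write $\Delta=\Delta_0(K,\eta)+u\Delta_1(K,u,\eta)$. We claim that, uniformly for bounded $u$,

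$$
\begin{aligned}
\Delta_0&=(\delta D_sK+nD\eta)\,[(D_s+\delta)K+n\eta]^2+O(\rho^4),\\
\Delta_1&=(\delta c_sK+nc\eta)\,\bigl\{c_s[D_s-(1+\alpha_s^2)u]K+n(c_s-c)\eta\bigr\}+O(\rho^3).
\end{aligned}\tag{13}
$$

The first line follows from $K\Delta_0=a_0H^2$ and Eq. (8). For the second, fix $u>0$ and $c_s\ne0$, and scale $K,\eta\propto t^2$ and $p\propto t$. One root is $-1+O(t)$. The other two solve $\sigma(\sigma+ic_sp)=0$ to leading order and are therefore analytic in $t$. Substitution in Eq. (4) gives, up to $O(t^3)$,

$$
\sigma_2=-\delta K-n\nu\eta,\qquad
\sigma_3=-ic_sp-[D_s-(1+\alpha_s^2)u]K-n(1-\nu)\eta .
$$

Inserting these roots in Eq. (7) identifies all terms of $\Delta$ of degree at most two in $(K,\eta)$. Since $\Delta$ is a polynomial, also in the coefficients, the result is uniform in $u$ and extends to $c_s=0$.

In case (b), $E(q)>0$ implies $E(u)>0$ and $u=\eta\hat u$ with $0\le\hat u\le nD/|S|$. At fixed $\hat u$, the lowest part of $\Delta$ is a cubic form in $(K,\eta)$. By Eq. (13), its coefficients of $K^3$ and $K^2\eta$ are positive. Since $cc_s\ge S$ and $c_s(c_s-c)\ge S$, its coefficient of $K\eta^2$ is

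$$
n^2[\delta D_s+2D(D_s+\delta)]+n\hat u\,[\delta c_s(c_s-c)+D_scc_s]\ \ge\ n^2[\delta D_s+D(D_s+\delta)].
$$

Hence $\Delta-\Delta|_{K=0}\ge K[C\rho^2-O(\rho^3)]$ with $C>0$. As $\Delta|_{K=0}>0$, the wave is stable. This proves (b).

In case (c), we have $\Delta_0>0$ for small $\rho$, and the leading part of $\Delta_1$ is

$$
c_s^2\,(\delta K+n\nu\eta)\,\bigl\{(1+\alpha_s^2)[\Phi(0)-u]K+n(1-\nu)\eta\bigr\}.\tag{14}
$$

For $u\le q_f-\theta$ this exceeds a positive multiple of $\rho^2$, which proves stability. Also, $E(u)\geq D$ once $\eta<S/(1+\alpha^2)$, so the longest waves are damped throughout $q\le q_{\max}$.

To obtain Eq. (12), put $\ell=\eta/K$. Then $\Delta/K^2$ is a polynomial in $(K,\ell,u)$. By Eq. (14), it vanishes at $(0,0,q_f)$ with negative $u$-derivative. In a region $K\le K_1$, $\ell\le\ell_1$, $|u-q_f|\le\theta$, it therefore has the sign of $V(K,\ell)-u$ for an analytic function $V$. Equations (11) and (14) give $V(K,0)=\Phi(K)$ and $V(0,\ell)=q_f+B\ell$, so

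$$
V=q_f+\Phi'(0)K+B\ell+O(K^2+\ell^2).
$$

After reducing $K_1$ and then $\theta$, Eq. (14) gives $\Delta>0$ for $K\le K_1$, $\ell\ge\ell_1$, and the modes with $K\ge K_1$ decay. The wave is thus stable if $q$ is below, and unstable if $q$ is above,

$$
\min_{K\ell=\eta}V=q_f+2\sqrt{B\Phi'(0)\eta}+O(\eta).
$$

The minimizers satisfy $K\sim\sqrt{B\eta/\Phi'(0)}$. The minimum has Lipschitz constant $O(\eta^{-1/2})$ in $\eta$, and hence $O(\tau^{-1/2})$ in $q$. The threshold is therefore unique. Equation (3) now gives Eq. (12), completing the proof of (II).

To apply these results to spiral waves, we need the selected wave number. In polar coordinates $(|\mathbf x|,\vartheta)$, set

$$
w=\sqrt\mu\,W(r)e^{i(\vartheta-\omega t)},\qquad z=\mu-1+\mu y(r),\qquad r=\sqrt\mu\,|\mathbf x| .
$$

Here $\mu=1/(1+ga_\infty^2)$ and $a_\infty=\lim_{r\to\infty}|W|$. With $\Omega=[\omega+\gamma(\mu-1)]/\mu$ and $L^2=\mu\delta\tau$, Eq. (1) becomes

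$$
(1+i\beta)\Bigl(W''+\frac{W'}r-\frac W{r^2}\Bigr)+\bigl[1+i\Omega+(1+i\gamma)y-(1+i\alpha_s)|W|^2\bigr]W=0,\tag{15}
$$

$$
y-L^2\nabla^2y=-g(|W|^2-a_\infty^2).\tag{16}
$$

For $y=0$, Eq. (15) is the spiral problem of the frozen CGLE. Suppose it has a solution $(W_*,\Omega_*)$ with $W_*(0)=0$, $W_*'(0)>0$, $|W_*|\to a_*>0$, and $W_*'/W_*\to iQ_*$, whose group velocity is outward: $c_sQ_*>0$. We call it *nondegenerate* if the phase rotation spans the solutions of the linearization in $(W,\Omega)$ that vanish at $r=0$ and give bounded variations of $|W|$ and $W'/W$ at infinity.

CGLE spirals are known to exist for small $c_s$ [9,10], and spirals of a nonlocal CGLE were constructed in [11]. Nondegeneracy is a transversality assumption of the kind used in [12,13], whose matching of core and far field we follow.

**(III)** *If $\nu>0$, each nondegenerate spiral of the frozen CGLE gives a spiral of the DSHE for every sufficiently large $\tau$. As $\tau\to\infty$, $\sup|y|\to0$, and the selected wave number satisfies*

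$$
Q_s^2\to\frac{Q_*^2}{1+g(1-Q_*^2)},\qquad q\to q_*=\frac{2Q_*^2}{1-Q_*^2}.\tag{17}
$$

We first solve Eq. (15) for a given small $y\in C_0$, the space of continuous functions vanishing at infinity with the supremum norm. Choose $R$ so that $W_*\ne0$ for $r\ge R$. There $X=(a,\xi)=(|W|,W'/W)\in\mathbb R\times\mathbb C$ obeys

$$
a'=a\operatorname{Re}\xi,\qquad
\xi'=-\xi^2-\frac\xi r+\frac1{r^2}-\frac{1+i\Omega+(1+i\gamma)y-(1+i\alpha_s)a^2}{1+i\beta}.\tag{18}
$$

For $r=\infty$ and constant $y$, the equilibria $(a,iQ)$ satisfy $Q^2+a^2=1+y$ and $\beta Q^2+\alpha_sa^2=\Omega+\gamma y$. Thus $\partial a^2/\partial y=\chi$ at fixed $\Omega$. The Jacobian $J$ at $(a_*,iQ_*)$ has characteristic polynomial

$$
\Lambda^3+(4Q_*^2-2a_*^2D_s/b)\Lambda+4a_*^2c_sQ_*/b .
$$

Its roots have zero sum and negative product. One is therefore negative, and two have positive real part.

Write $X=X_\infty(\Omega)+Y$, where $X_\infty$ is the equilibrium for $y=0$ and $Y,Y'\in C_0$. The linearized operator $Y\mapsto Y'-J(r)Y$ has $J(r)\to J$. By the theory of exponential dichotomies [14], it is onto $C_0$ with a one-dimensional kernel. On $[0,R]$ the regular solution depends smoothly on $y$ and on the two real parameters $W'(0)$ and $\Omega$. Matching at $R$ imposes three conditions.

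The full linearization thus has Fredholm index $1+2-3=0$, and nondegeneracy makes it invertible. The implicit function theorem gives $\Omega$, $Y$, and $I[y]=|W|^2-a_\infty^2\in C_0$ as $C^1$ functions of $y$.

The response $I'[0]$ is not small, so we subtract its long-wave part and write Eq. (16) as

$$
y=-g\,\mathcal K_L\bigl(I[y]-\chi y\bigr),\qquad \mathcal K_L=(n\nu-L^2\nabla^2)^{-1}.\tag{19}
$$

Since $\nu>0$, the operator $\mathcal K_L$ is convolution with $L^{-2}\Gamma(\mathbf x/L)$, where the Bessel kernel $\Gamma$ is positive and $\Gamma,\nabla\Gamma$ are integrable. Hence $\mathcal K_L$ is uniformly bounded, and $\mathcal K_Lf\to0$ for each $f\in C_0$.

We claim that $\|\mathcal K_L(I'[0]-\chi)\|\to0$. Below, $o(1)$ denotes a term bounded by a fixed function in $C_0$, independent of $y$. By Eq. (18), the linear response $Y_1$ to $y$ satisfies $Y_1'=JY_1+jy+o(1)\|y\|$, with a constant vector $j$. The equilibrium calculation gives $\chi=-2a_*(J^{-1}j)_a$, where the subscript denotes the $a$-component. Therefore

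$$
I'[0]y-\chi y=\psi'+o(1)\|y\|=\nabla\cdot(\psi\,\mathbf e_r)+o(1)\|y\| .
$$

Here $\psi=2a_*(J^{-1}Y_1)_a$, smoothly cut off to vanish for $r\le R$, and $\|\psi\|\le C\|y\|$. Applied to the divergence, $\mathcal K_L$ gives at most $C\|\nabla\Gamma\|_1\|y\|/L$. By positivity, its action on the remainder also tends to zero uniformly for $\|y\|\le1$. This proves the claim.

For large $L$, the right side of Eq. (19) is consequently a contraction on a fixed small ball, and its value at $y=0$ tends to zero. The fixed point tends to zero and is continuous in $L$. So $\tau=L^2/(\mu\delta)$ takes all large values, and (III) follows.

As for the CGLE [15], an instability of the emitted wave may be merely convective. To decide this, we apply Briggs' pinching criterion [16] to longitudinal perturbations, setting $K=-\xi^2$ and $ip=\sqrt q\,\xi$. Then

$$
F=b\xi^4+(bq-D_s-2\sigma)\xi^2+\sqrt q\,(2\beta\sigma+c_s)\xi+\sigma(\sigma+1),\tag{20}
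$$

and $P$ is a sextic in $\xi$ with constant leading coefficient.

Diffusion confines the spectrum for real $\mathbf k$ to a bounded part of any right half-plane of $\sigma$. Far outside this part, three roots $\xi$ have positive real part and three have negative real part. They define monic factors $P_\pm$. Let $\sigma_{\rm abs}$ be the infimum of those $\sigma_0$ for which $P_\pm$ continue analytically to $\operatorname{Re}\sigma>\sigma_0$ without a common root.

The factors extend continuously to the line $\operatorname{Re}\sigma=\sigma_{\rm abs}$. They must share a root somewhere on it, since otherwise they would continue further. This is a pinch point, and absolute instability means $\sigma_{\rm abs}>0$. Define $F_\pm$ and $\sigma_f$ in the same way for the frozen CGLE.

It is not automatic that $\sigma_f$ controls the limit. A root of $F$ could pinch with a root belonging to the diffusing slow mode, as happens in anomalous spreading [17,18]. We exclude this by the conditions

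$$
\beta c_s>0,\qquad 2\beta^2\delta^2q\le[\beta^2+(1-\delta)^2]\,(bq+\delta-D_s).\tag{21}
$$

They hold for every $q>0$ if $\delta^2\le1/2$ and $D_s\le\delta$. For the BZ values, this covers the whole region $\alpha_s\beta\le-0.33$.

**(IV)** *Let $\eta\to0$, and let $q$ tend to a positive value satisfying Eq. (21), at which $\sigma_f$ is evaluated. Then $\sigma_{\rm abs}\to\max(0,\sigma_f)$. If $\sigma_f<0$, then*

$$
\sigma_{\rm abs}=-n\nu\eta+O(\eta^{4/3}).\tag{22}
$$

First, $\sigma_{\rm abs}$ is continuous in $(q,\eta)$. Continuity of this kind is known from [18], and the argument is short. On a closed half-plane to the right of $\sigma_{\rm abs}$, the two groups of roots remain separated under small perturbations. This gives upper semicontinuity. Conversely, suppose the factors exist on a fixed half-plane along a convergent sequence of parameters. By Montel's theorem a subsequence converges. By Hurwitz's theorem, applied to the resultant of $P_+$ and $P_-$, the limiting factors have no common root. This gives lower semicontinuity.

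At $\eta=0$ we have $P=(\sigma-\delta\xi^2)F$. While the groups are disjoint, each contains a constant number of roots of each factor. Hence $\sigma_{\rm abs}\ge\max(0,\sigma_f)$. Any further pinch requires $\sigma=\delta\xi^2\neq0$ and $F=0$, that is,

$$
[\beta^2+(1-\delta)^2]\xi^3+2\beta\delta\sqrt q\,\xi^2+(bq+\delta-D_s)\xi+c_s\sqrt q=0 .
$$

By Eq. (21), the squares of these three roots have a nonpositive sum. One root is real and nonzero. The other two are thus complex conjugates with $\operatorname{Re}\xi^2<0$, and give $\operatorname{Re}\sigma<0$.

To exclude the real root, write $F_\pm=\xi^2\mp t\xi+f_\pm$ for real $\sigma>\max(0,\sigma_f)$. These coefficients are real, and Eq. (20) gives

$$
bf_+f_-=\sigma(\sigma+1)\ne0,\qquad bt(f_+-f_-)=\sqrt q\,(2\beta\sigma+c_s)\ne0 .
$$

So $t$ and $f_\pm$ keep the positive signs they have at large $\sigma$. Real roots of $F_\pm$ then have the same sign as $\pm\sqrt{\sigma/\delta}$, and opposite groups cannot meet. This proves the first assertion of (IV).

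If $\sigma_f<0$, the only pinch in $\operatorname{Re}\sigma\ge0$ at $\eta=0$ is $\sigma=\xi=0$. The pinch points that determine $\sigma_{\rm abs}$ must therefore tend to this point. Near it, $F=(\xi-\xi_0(\sigma))\tilde F$, with $\xi_0=O(\sigma)$ and $\tilde F(0,0)=c_s\sqrt q$. Write $gN/\tilde F=N_0(\sigma)+(\xi-\xi_0)N_1$, where $N_0=O(\sigma)$ and $N_1(0,0)=g\chi$. Then

$$
P/\tilde F=(\xi-\xi_0)\,T+\eta N_0,\qquad T=\sigma-\delta\xi^2+\eta(1+N_1).
$$

A double root satisfies $T=-(\xi-\xi_0)T_\xi$ and $(\xi-\xi_0)^2T_\xi=\eta N_0$, where $T_\xi=-2\delta\xi+O(\eta)$. With $\varrho=|\sigma|+\eta$, the second relation gives $\xi=O(\varrho^{2/3})$. The first then gives $\sigma+n\nu\eta=O(\varrho^{4/3})$. Hence $\varrho=O(\eta)$, and Eq. (22) follows.

Together, (II)–(IV) determine the limiting stability diagram of spiral waves. For $0<\nu<1$ and large $\tau$, the emitted wave is stable if $q_*<q_f$. If $q_*>q_f$, it is unstable at finite wavelength although it satisfies the Eckhaus criterion. Under Eq. (21), that instability is convective for $\sigma_f<0$ and absolute for $\sigma_f>0$. These are precisely the criteria for the spiral of the frozen CGLE. In this range, the limiting diagram in the $(\alpha,\beta)$-plane is thus the classical one [15], transformed by

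$$
(\alpha_s,\beta)\mapsto\Bigl(\frac{\lambda_0\alpha_s+\kappa\gamma}{\lambda_0+\kappa},\ \beta\Bigr).\tag{23}
$$

Outside the subcharacteristic range the frozen CGLE is misleading. For $\nu>1$, Eqs. (6) and (17) show that the emitted wave is always Eckhaus unstable at large $\tau$. For $\nu<0$, Eq. (22) shows that plane waves satisfying Eq. (21) become absolutely unstable even when $\sigma_f<0$.

For the BZ model, Eq. (23) reads $\alpha\approx0.50\,\alpha_s-0.78$. This agrees in direction with the drift of the boundaries computed in [3], and identifies its limit. Those computations reach only $\tau\approx3.3$, where the asymptotic formulas need not yet be accurate. At such intermediate values, (I), Eq. (6), and the criterion $\Delta>0$ remain exact, but we have no closed form for the longitudinal finite-wavelength threshold.

All stability statements here are linear. Those for spirals assume a nondegenerate CGLE spiral and, as in [3,15], concern the emitted wave and not modes localized at the core. Within these limits, the effect of a very slow chemical mode is decided by three numbers that follow directly from the reaction mechanism: the phase diffusion coefficients $D$ and $D_s$, and the group velocity ratio $\nu$.

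---

[1] I. S. Aranson and L. Kramer, Rev. Mod. Phys. **74**, 99 (2002).

[2] M. Ipsen, F. Hynne, and P. G. Sørensen, Physica D **136**, 66 (2000); arXiv:chao-dyn/9812028.

[3] M. Ipsen and P. G. Sørensen, Phys. Rev. Lett. **84**, 2389 (2000); arXiv:chao-dyn/9909028. Comparisons refer to the arXiv text.

[4] A. Roxin and H. Riecke, *Destabilization and localization of traveling waves by an advected field*, arXiv:nlin/0009050.

[5] D. Tanaka and Y. Kuramoto, *On nonlocally coupled complex Ginzburg-Landau equation*, arXiv:nlin/0304017; D. Tanaka, arXiv:nlin/0403013.

[6] A. Wheeler and K. Zumbrun, *Linear stability analysis for a system of singular amplitude equations arising in biomorphology*, arXiv:2406.05037.

[7] G. B. Whitham, *Linear and Nonlinear Waves* (Wiley, New York, 1974), Chap. 10.

[8] *Nonlinear diffusive stability at the Eckhaus boundary in the case of short-wave destabilization*, arXiv:2612.07647, Sec. 4.1.

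[9] N. Kopell and L. N. Howard, Adv. Appl. Math. **2**, 417 (1981).

[10] M. Aguareles, I. Baldomá, and T. M.-Seara, *A rigorous derivation of the asymptotic wavenumber of spiral wave solutions of the complex Ginzburg-Landau equation*, arXiv:2306.02191.

[11] G. Jaramillo, *Existence of spiral waves in oscillatory media with nonlocal coupling*, arXiv:2401.15226.

[12] A. Scheel, SIAM J. Math. Anal. **29**, 1399 (1998).

[13] B. Sandstede and A. Scheel, *Spiral waves: linear and nonlinear theory*, arXiv:2002.10352.

[14] W. A. Coppel, *Dichotomies in Stability Theory* (Springer, Berlin, 1978).

[15] I. S. Aranson, L. Aranson, L. Kramer, and A. Weber, Phys. Rev. A **46**, R2992 (1992).

[16] R. J. Briggs, *Electron-Stream Interaction with Plasmas* (MIT Press, Cambridge, 1964).

[17] M. Holzer, *Anomalous spreading in a system of coupled Fisher-KPP equations*, arXiv:1211.6129.

[18] M. Holzer and A. Scheel, *Criteria for pointwise growth and their role in invasion processes*, arXiv:1311.3685.
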